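\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sna}{\operatorname{SNA}}
\newcommand{\na}{\operatorname{NA}}
\newcommand{\lip}{\operatorname{Lip}_0}
\newcommand{\fm}{\mathcal{F}(M)}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal subspaces of non-norm-attaining Lipschitz functions]{Optimal subspaces of non-norm-attaining Lipschitz functions and a dichotomy for strong norm-attainment}
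\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen three results of Choi, Jung, Lee and Rold\'an. First, if $M$ is an infinite metric space of density character $\kappa$, then $\lip(M)$ has a subspace isometric to $\ell_\infty(\kappa)$ in which no non-zero element attains its norm on the Lipschitz-free space over $M$. This is optimal, since $\lip(M)$ itself embeds isometrically into $\ell_\infty(\kappa)$. Second, we prove a dichotomy for every complete metric space: either the strongly norm-attaining functions are dense, or there is an isometric copy of $\ell_\infty$ which meets their closure only at zero. The dichotomy fails without completeness. Third, every Lipschitz function on any infinite metric space is a sum of three strongly norm-attaining ones, and two summands do not suffice in general.
\end{abstract}

\maketitle

\section{Introduction}

Lineability theory asks how much linear structure can be found in sets that are not vector spaces. In its terminology, a subset $A$ of a Banach space is \textit{spaceable} when there is a closed subspace of infinite dimension inside $A\cup\{0\}$; see the monograph \cite{ABPS}. Norm-attainment is a standard source of such problems. For a Banach space $X$, write $\na(X)$ for the set of functionals in $X^*$ that attain their norm. This set is dense by the Bishop--Phelps theorem. Its complement is spaceable for several classical spaces \cite{AAAG07}, but there are non-reflexive spaces for which the complement, together with zero, contains no plane \cite{GP08}.

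We fix some notation before describing the Lipschitz setting. All Banach spaces are real. Let $M$ be a metric space with a base point $0$, and let $\widetilde M$ be the set of ordered pairs of distinct points of $M$. The Lipschitz functions $f:M\to\R$ with $f(0)=0$ form a Banach space $\lip(M)$ under the norm
\[
\|f\|=\sup_{(p,q)\in\widetilde M}|S(f,p,q)|,\qquad\text{where}\quad S(f,p,q)=\frac{f(q)-f(p)}{d(p,q)}.
\]
An arbitrary Lipschitz function $f$ is regarded as an element of $\lip(M)$ by identifying it with $f-f(0)$. The set $\sna(M)$ of \textit{strongly norm-attaining} functions consists of those $f$ for which the supremum is attained; it includes $0$. The evaluations $\delta_x$ span a dense subspace of the \textit{Lipschitz-free space} $\fm$, and $\fm^*=\lip(M)$ (see \cite{Weaver18}). Under this duality, $\sna(M)\subseteq\na(\fm)$. We write $\dens(M)$ for the density character of $M$, and $U(x,r)$ and $B(x,r)$ for open and closed balls. The \textit{support} of $f$ is the set $\{x:f(x)\neq0\}$, and $t^+=\max\{t,0\}$.

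For infinite $M$, the space $\lip(M)$ contains $\ell_\infty$ isomorphically by M.~C\'uth, M.~Doucha and P.~Wojtaszczyk \cite{CDW16}, and isometrically by M.~C\'uth and M.~Johanis \cite{CJ17}. P.~H\'ajek and M.~Novotn\'y \cite{HN17} showed that $\fm$ has a complemented subspace isomorphic to $\ell_1(\dens(M))$, so that $\lip(M)$ contains $\ell_\infty(\dens(M))$ isomorphically; see also \cite[Section 3]{BKS24}. Subspaces lying inside $\sna(M)$ were studied in \cite{AMRT23,DMQR23}.

Our starting point is the work of G.~Choi, M.~Jung, H.~J.~Lee and \'O.~Rold\'an \cite{CJLR}. Their main theorem \cite[Theorem 2.2]{CJLR} places an isometric copy of $\ell_\infty$ in $(\lip(M)\setminus\na(\fm))\cup\{0\}$ for every infinite $M$. They also consider three classes in which $\sna(M)$ is known not to be dense \cite{KMS16,CCGMR19,CGMR21,Chiclana22}: complete length spaces, closed subsets of $\R$-trees of positive length, and $C^1$ curves. By a separate construction for each class, they find an isometric copy of $\ell_\infty$ in $(\lip(M)\setminus\overline{\sna(M)})\cup\{0\}$ \cite[Theorems 2.7--2.9]{CJLR}. Finally, they prove that $\sna(M)$ is not a linear space when $M$ is infinite \cite[Theorem 3.3]{CJLR}. These results suggest the following questions.
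\begin{enumerate}[label=(Q\arabic*)]
\itemsep0.25em
\item Which Banach spaces embed isometrically into $(\lip(M)\setminus\na(\fm))\cup\{0\}$?\label{q1}
\item Is $\lip(M)\setminus\overline{\sna(M)}$ spaceable as soon as it is non-empty?\label{q2}
\item What is the linear span of $\sna(M)$?\label{q3}
\end{enumerate}

Section \ref{sec:NA} answers \ref{q1}. We prove that the set in question contains $\ell_\infty(\dens(M))$ isometrically (Theorem \ref{thm:main}). Hence it contains an isometric copy of every subspace of $\lip(M)$, including $\lip(M)$ itself. For separable $M$ this is the theorem of \cite{CJLR}. For general non-separable $M$, as far as we know, even the existence of an isometric copy of $\ell_\infty(\dens(M))$ in $\lip(M)$ is new.

Section \ref{sec:closure} answers \ref{q2}. The answer is affirmative for every complete metric space, again with an isometric copy of $\ell_\infty$ (Theorem \ref{thm:dichotomy}), and it is negative for some incomplete ones. No geometric description of the spaces with $\overline{\sna(M)}=\lip(M)$ is available (see \cite[Section 1]{Choi26}), and we do not obtain one. Instead, the subspace is built from an arbitrary function outside $\overline{\sna(M)}$.

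Section \ref{sec:span} answers \ref{q3}: every element of $\lip(M)$ is a sum of three elements of $\sna(M)$ (Theorem \ref{thm:three}). In particular, the non-linearity of $\sna(M)$ extends to $\na(\fm)$.

\section{Spaceability of non-norm-attaining Lipschitz functions}\label{sec:NA}

The aim of this section is to answer \ref{q1}. We begin with a criterion for non-attainment, which isolates the mechanism behind \cite[Lemma 2.1 and Theorem 2.2]{CJLR}. Sums of disjointly supported functions are always taken pointwise.

\begin{lemma}\label{lem:l1}
Let $\{u_i\}_{i\in I}$ be Lipschitz functions on $M$ with pairwise disjoint supports. Suppose that $u^{(a)}:=\sum_i a_iu_i$ satisfies $\|u^{(a)}\|\leq\|a\|_\infty$ for all $a\in\ell_\infty(I)$. Then, for every $\mu\in\fm$ and $a\in\ell_\infty(I)$,
\[
\sum_{i}|\langle u_i,\mu\rangle|\leq\|\mu\|\qquad\text{and}\qquad\langle u^{(a)},\mu\rangle=\sum_i a_i\langle u_i,\mu\rangle.
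\]
In particular, $u^{(a)}\notin\na(\fm)$ if $|a_i|<\|u^{(a)}\|$ for all $i\in I$.
\end{lemma}

\begin{proof}
The inequality follows by applying the hypothesis to finitely supported choices of signs. Consequently, both sides of the equality are continuous and linear in $\mu$, and they agree on each $\delta_x$. If $|a_i|<\|u^{(a)}\|$ for all $i$ and $\|\mu\|\leq1$, then $|\langle u^{(a)},\mu\rangle|\leq\sum_i|a_i||\langle u_i,\mu\rangle|<\|u^{(a)}\|$.
\end{proof}

A \textit{packing} in $M$ is a set $P\subseteq M$ together with a function $r:P\to[0,\infty)$ such that $r(x)+r(y)\leq d(x,y)$ for distinct $x,y\in P$. A two-point set, or \textit{doubleton}, $\{x,y\}\subseteq P$ is \textit{$\eps$-tight} if $r(x)+r(y)\geq(1-\eps)d(x,y)$. Given an infinite cardinal $\kappa$, we call the packing a \textit{$\kappa$-packing} if $P\setminus E$ contains an $\eps$-tight doubleton whenever $\eps>0$ and $|E|<\kappa$. For $\kappa=\aleph_0$ this is essentially the configuration of \cite[Lemma 4]{CJ17}.

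The construction in \cite{CJ17} proceeds by extracting subsequences. For uncountable $\kappa$ we replace this step by the choice of a critical distance. For $s>0$, a set is \textit{$s$-separated} if its distinct points are at distance at least $s$, and it is \textit{separated} if this holds for some $s>0$.

\begin{lemma}\label{lem:critical}
Let $\nu$ be a cardinal of uncountable cofinality and let $N\subseteq M$ be separated, with $|N|\geq\nu$. Let $t=t(N,\nu)$ be the infimum of all $s$ such that $N$ contains $\nu$ pairwise disjoint doubletons of diameter at most $s$. Then $0<t<\infty$, and $N\setminus E$ is $t$-separated for some $E\subseteq N$ with $|E|<\nu$. Moreover, if $s>t$ and $|E'|<\nu$, then $N\setminus E'$ contains $\nu$ pairwise disjoint doubletons of diameter at most $s$.
\end{lemma}

\begin{proof}
We have $t>0$ because $N$ is separated. Since $\cf(\nu)>\aleph_0$, some ball $B(0,k)$, $k\in\N$, contains $\nu$ points of $N$, so $t<\infty$. For each $k\in\N$, take a maximal disjoint family of doubletons in $N$ of diameter at most $t-1/k$. It has fewer than $\nu$ members. Let $E$ be the union of all the doubletons in these countably many families. Then $|E|<\nu$, and $N\setminus E$ is $t$-separated by maximality. The last assertion holds because $E'$ meets at most $|E'|$ members of any disjoint family.
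\end{proof}

When $\kappa$ has countable cofinality, infinitely many scales have to be combined. The thinning step in the next lemma has a precedent in the proof of \cite[Proposition 3]{HN17}. Here it must keep doubletons intact.

\begin{lemma}\label{lem:scales}
Let $\aleph_1\leq\nu_1<\nu_2<\cdots$ be cardinals with supremum $\kappa$, and let $(t_n)_n$ be positive numbers tending to $0$ or to $\infty$. Suppose that, for each $n$, there is a family $\mathcal D_n$ of $\nu_n$ pairwise disjoint doubletons of diameter at most $(1+1/n)t_n$ whose union $A_n$ is $t_n$-separated. Then $M$ contains a $\kappa$-packing.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $(t_n)_n$ is strictly monotone and that $t_m\leq2^{-n}t_n$ whenever $t_m<t_n$. We first shrink the families $\mathcal D_n$, without changing their cardinalities, so that
\begin{equation}\label{eq:apart}
d(A_n,A_m)\geq\tfrac12\max\{t_n,t_m\}\qquad\text{for }n\neq m.
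\end{equation}
Note that, for fixed $n$, the balls $U(x,t_n/2)$ with $x\in A_n$ are pairwise disjoint.

Suppose that $(t_n)_n$ increases, and let $n\geq2$. Each point of $A_1\cup\dots\cup A_{n-1}$ lies in at most one of these balls. Delete from $\mathcal D_n$ the doubletons containing the corresponding centers. There are at most $\nu_{n-1}<\nu_n$ of them.

Suppose that $(t_n)_n$ decreases. We proceed recursively. At step $n$, split the current family $\mathcal D_n$ into subfamilies $\mathcal D_n^\xi$, $\xi<\omega_1$, each of cardinality $\nu_n$. Let $V^\xi$ be the union of the balls $U(x,t_n/2)$ with $x\in\bigcup\mathcal D_n^\xi$. These sets are pairwise disjoint. For $m>n$, call $\xi$ exceptional for $m$ if fewer than $\nu_m$ members of $\mathcal D_m$ are disjoint from $V^\xi$. At most two indices are exceptional for a given $m$, for otherwise some doubleton would meet three disjoint sets. Hence there is $\xi<\omega_1$ which is exceptional for no $m>n$. Replace $\mathcal D_n$ by $\mathcal D_n^\xi$, and for each $m>n$ keep only the members of $\mathcal D_m$ that are disjoint from $V^\xi$. Each family is changed in only finitely many steps, so we obtain \eqref{eq:apart}.

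Now put $P=\bigcup_nA_n$ and $r(x)=\frac12(1-2^{-n})t_n$ for $x\in A_n$. If $x\in A_n$, $y\in A_m$ and $t_m<t_n$, then
\[
r(x)+r(y)\leq\tfrac12(1-2^{-n})t_n+\tfrac12t_m\leq\tfrac12t_n\leq d(x,y).
\]
The packing inequality is clear within each $A_n$. For $\{x,y\}\in\mathcal D_n$ we have
\[
\frac{r(x)+r(y)}{d(x,y)}\geq\frac{1-2^{-n}}{1+1/n}.
\]
If $|E|<\kappa$, then for all large $n$ we have $|E|<\nu_n$, so some member of $\mathcal D_n$ avoids $E$. Thus $(P,r)$ is a $\kappa$-packing.
\end{proof}

\begin{proposition}\label{prop:packing}
Every infinite complete metric space $M$ with $\dens(M)=\kappa$ contains a $\kappa$-packing.
\end{proposition}

\begin{proof}
The proof of \cite[Theorem 5]{CJ17} gives, in any infinite complete metric space, distinct points $x_n$ and numbers $r_n\geq0$ with $r_n+r_m\leq d(x_n,x_m)$ for $n\neq m$ and $(r_{2n}+r_{2n+1})/d(x_{2n},x_{2n+1})\to1$. This settles the case $\kappa=\aleph_0$.

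Let $\kappa$ be uncountable. For $k\in\N$, let $N_k$ be a maximal $1/k$-separated subset of $M$. The union of these sets is dense, and a separated set has at most $\kappa$ points, so $\sup_k|N_k|=\kappa$. If $\cf(\kappa)=\aleph_0$, we also fix regular uncountable cardinals $\nu_1<\nu_2<\cdots$ with supremum $\kappa$.

\underline{Case 1}: $\cf(\kappa)>\aleph_0$. Some $N=N_k$ has cardinality $\kappa$. Take $t=t(N,\kappa)$ and $E$ from Lemma \ref{lem:critical}. By that lemma, $P=N\setminus E$ with the constant function $r=t/2$ is a $\kappa$-packing.

\underline{Case 2}: $\cf(\kappa)=\aleph_0$ and some separated set $N$ has cardinality $\kappa$. The numbers $t_n=t(N,\nu_n)$ form a non-decreasing sequence. Choose $E_n\subseteq N$ with $|E_n|<\nu_n$ such that $N\setminus E_n$ is $t_n$-separated. Taking finite unions, we may assume that $E_1\subseteq E_2\subseteq\cdots$. If $t_n\to\infty$, then Lemma \ref{lem:critical} provides families $\mathcal D_n$ in $N\setminus E_n$ to which Lemma \ref{lem:scales} applies.

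Otherwise $t_n\to t\in(0,\infty)$, and after discarding some terms we have $t_1>t/2$. For $x\in P:=N\setminus E_1$, put
\[
I_x=\{n:x\notin E_n\},\qquad r(x)=\sup_{n\in I_x}t_n-\frac t2\in\Big(0,\frac t2\Big].
\]
Let $x,y\in P$ be distinct. The sets $I_x$ and $I_y$ are initial segments of $\N$, so we may assume that $I_x\subseteq I_y$. Then $d(x,y)\geq t_n$ for all $n\in I_x$, whence $d(x,y)\geq r(x)+t/2\geq r(x)+r(y)$. Moreover, $N\setminus E_n$ contains $\nu_n$ pairwise disjoint doubletons $\{x,y\}$ of diameter at most $t+1/n$, and each of them satisfies $r(x)+r(y)\geq2t_n-t$. Since $(2t_n-t)/(t+1/n)\to1$, the pair $(P,r)$ is a $\kappa$-packing.

\underline{Case 3}: $\cf(\kappa)=\aleph_0$ and every separated set has cardinality less than $\kappa$. For each $n$, apply Lemma \ref{lem:critical} to $\nu_n$ and a set $N_k$ with $|N_k|\geq\nu_n$. We obtain $t_n>0$ and a family $\mathcal D_n$ of $\nu_n$ pairwise disjoint doubletons of diameter at most $(1+1/n)t_n$ whose union $A_n$ is $t_n$-separated. Fix $j\in\N$. Every point of $A_n$ is at distance less than $1/j$ from a point of $N_j$. If $t_n\geq2/j$, this gives an injection of $A_n$ into $N_j$, so $\nu_n\leq|N_j|<\kappa$. This happens for only finitely many $n$. Therefore $t_n\to0$, and Lemma \ref{lem:scales} applies.
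\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:main}
Let $M$ be an infinite metric space and $\kappa=\dens(M)$. Then
\[
(\lip(M)\setminus\na(\fm))\cup\{0\}\ \text{ contains an isometric copy of }\ell_\infty(\kappa).
\]
The embedding can be chosen to be the adjoint of an operator $Q:\fm\to\ell_1(\kappa)$.
\end{theorem}

\begin{proof}
Passing to the completion changes none of $\lip(M)$, $\fm$ and $\kappa$. So we may take a $\kappa$-packing $(P,r)$ from Proposition \ref{prop:packing}. For $x\in P$, let $u_x=(r(x)-d(x,\cdot))^+$. These functions are $1$-Lipschitz and have pairwise disjoint supports $U(x,r(x))$. If $p$ and $q$ lie in the supports of $u_x$ and $u_y$, respectively, with $x\neq y$, then
\[
u_x(p)+u_y(q)\leq d(x,y)-d(x,p)-d(y,q)\leq d(p,q).
\]
On any other pair of points, at most one of the functions is non-zero. Hence $\{u_x\}_{x\in P}$ satisfies the hypothesis of Lemma \ref{lem:l1}. Note also that $u_x(x)=r(x)$, and that $u_x(y)=0$ for $y\in P\setminus\{x\}$.

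Well-order $\kappa\times\N$ in order type $\kappa$. By recursion, choose pairwise disjoint doubletons $\{x_{\alpha,n},y_{\alpha,n}\}\subseteq P$, $(\alpha,n)\in\kappa\times\N$, such that the one with index $(\alpha,n)$ is $2^{-n}$-tight. This is possible because fewer than $\kappa$ points have been used at each stage. Define
\[
T\lambda=\sum_{\alpha<\kappa}\sum_{n\in\N}(1-2^{-n})\lambda_\alpha\,(u_{y_{\alpha,n}}-u_{x_{\alpha,n}}),\qquad\lambda\in\ell_\infty(\kappa).
\]
Then $\|T\lambda\|\leq\|\lambda\|_\infty$, while $|S(T\lambda,x_{\alpha,n},y_{\alpha,n})|\geq(1-2^{-n})^2|\lambda_\alpha|$ for all $\alpha$ and $n$. Thus $T$ is a linear isometry. If $\lambda\neq0$, the coefficient of every $u_x$ in $T\lambda$ has modulus strictly less than $\|\lambda\|_\infty=\|T\lambda\|$, so $T\lambda\notin\na(\fm)$ by Lemma \ref{lem:l1}. The same lemma shows that $T=Q^*$, where
\[
Q\mu=\Big(\sum_{n}(1-2^{-n})\langle u_{y_{\alpha,n}}-u_{x_{\alpha,n}},\mu\rangle\Big)_{\alpha<\kappa}\in\ell_1(\kappa).\qedhere
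\]
\end{proof}

The first part of the next corollary shows that Theorem \ref{thm:main} cannot be improved for any $M$.

\begin{corollary}
Let $M$ be an infinite metric space and $\kappa=\dens(M)$.
\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] A Banach space embeds linearly and isometrically into $(\lip(M)\setminus\na(\fm))\cup\{0\}$ if and only if it so embeds into $\lip(M)$, if and only if it so embeds into $\ell_\infty(\kappa)$.
\item[\textup{(b)}] Every Banach space of density character at most $\kappa$ is isometric to a quotient of $\fm$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a): If $D\subseteq M$ is dense and $|D|=\kappa$, then $f\mapsto(S(f,p,q))_{(p,q)\in\widetilde D}$ embeds $\lip(M)$ isometrically into $\ell_\infty(\kappa)$. Combine this with Theorem \ref{thm:main}.

(b): Since $Q^*$ is an isometry, $Q$ maps the open unit ball of $\fm$ onto that of $\ell_1(\kappa)$. Every Banach space of density character at most $\kappa$ is in turn isometric to a quotient of $\ell_1(\kappa)$.
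\end{proof}

\section{Spaceability outside the closure of strongly norm-attaining Lipschitz functions}\label{sec:closure}

We turn to \ref{q2}. Part (b) of the following theorem was obtained in \cite[Theorems 2.7 and 2.8]{CJLR} for metrically convex spaces and for closed subsets of $\R$-trees of positive length.

\begin{theorem}\label{thm:dichotomy}
Let $M$ be a complete metric space such that $\sna(M)$ is not dense in $\lip(M)$. Let $f\notin\overline{\sna(M)}$ have norm one, and put $\Delta=\dist(f,\sna(M))$.
\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] $\big[\lip(M)\setminus\big(\overline{\sna(M)}\cup\na(\fm)\big)\big]\cup\{0\}$ contains an isometric copy of $\ell_\infty$.
\item[\textup{(b)}] $\big(\na(\fm)\setminus\overline{\sna(M)}\big)\cup\{0\}$ contains an isometric copy of $c_0$.
\item[\textup{(c)}] The function $f$ itself lies in a subspace isomorphic to $\ell_\infty$ which meets $\overline{\sna(M)}$ only at $0$.
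\end{enumerate}
Moreover, the subspaces in \textup{(a)} and \textup{(b)} can be chosen so that each of their elements $g$ satisfies $\dist(g,\sna(M))\geq\frac\Delta4\|g\|$.
\end{theorem}

The proof has two parts. We first show that $f$ almost attains its norm on very short pairs in infinitely many disjoint balls. We then cut $f$ off inside these balls in a way that preserves its distance from $\sna(M)$ up to a universal factor.

For $g\in\lip(M)$ and $\alpha>0$, put
\[
W(g,\alpha)=\{(x,y)\in\widetilde M:S(g,x,y)>\|g\|-\alpha\},\qquad
\gap(g)=\sup_{\alpha>0}\ \inf_{(x,y)\in W(g,\alpha)}d(x,y).
\]
A sequence $((x_n,y_n))_n$ in $\widetilde M$ is \textit{norming} for $g$ if $S(g,x_n,y_n)\to\|g\|$. Every norming sequence satisfies $\liminf_n d(x_n,y_n)\geq\gap(g)$, and some norming sequence satisfies $d(x_n,y_n)\to\gap(g)$. As in \cite{CGMR21}, $g$ is called \textit{non-local} if $\gap(g)>0$. Clearly,
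\begin{equation}\label{eq:W}
W(h,\alpha)\subseteq W(g,\alpha+2\|g-h\|).
\end{equation}

We will also use the following observation. Let $0<\tau\leq1$, $\beta>0$ and $\|u\|\leq1$, and suppose that $S(u,p,q)>1-\beta$ for some $(p,q)\in W(g,\tau\beta)$. Then $\|g+\tau u\|>\|g\|+\tau-2\tau\beta$. So every $(x,y)\in W(g+\tau u,\tau\beta)$ satisfies $S(g,x,y)+\tau S(u,x,y)>\|g\|+\tau-3\tau\beta$, and therefore
\begin{equation}\label{eq:perturb}
(x,y)\in W(g+\tau u,\tau\beta)\ \Longrightarrow\ (x,y)\in W(g,3\beta)\ \text{ and }\ S(u,x,y)>1-3\beta.
\end{equation}

On a compact space, non-local functions strongly attain their norm \cite[Lemma 3.13]{CGMR21}. Their approximation by strongly exposing functions is recorded in \cite[Section 2.3]{CJ26}, where it is derived from that fact. We need arbitrary complete spaces, so we give a proof. It follows the usual Baire category scheme for variational principles.

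\begin{lemma}\label{lem:nonlocal}
If $M$ is complete, then every non-local function belongs to $\overline{\sna(M)}$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of non-local functions. Let $\mathcal G_k$ be the set of $g\in\mathcal N$ such that some $W(g,\alpha)$ has diameter less than $1/k$ in $M\times M$, with the sum metric. All these sets are open by \eqref{eq:W}. If $g\in\bigcap_k\mathcal G_k$, then any norming sequence for $g$ is Cauchy. Its limit $(p,q)$ satisfies $d(p,q)\geq\gap(g)>0$, so $g\in\sna(M)$. By Baire's theorem, it suffices to prove that each $\mathcal G_k$ is dense in $\mathcal N$.

For $(p,q)\in\widetilde M$ and $D=d(p,q)$, define
\[
u_{p,q}=\tfrac12\big[(D-d(\cdot,q))^+-(D-d(\cdot,p))^+\big].
\]
Then $\|u_{p,q}\|=S(u_{p,q},p,q)=1$, and for all $x,y\in M$,
\begin{equation}\label{eq:upq}
u_{p,q}(y)-u_{p,q}(x)\leq D-\tfrac12\min\{d(x,p),D\}-\tfrac12\min\{d(y,q),D\}.
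\end{equation}
Let $g\in\mathcal N$, and let $\tau\in(0,1]$ be so small that the closed ball of radius $\tau$ about $g$ lies in $\mathcal N$. If $(p,q)\in W(g,\tau/6)$, then \eqref{eq:perturb} with $\beta=1/6$ and \eqref{eq:upq} give $\gap(g+\tau u_{p,q})\leq2d(p,q)$. Hence functions with finite gap are dense in $\mathcal N$, and we may assume that $\gamma:=\gap(g)$ is finite.

Take a norming sequence $((p_j,q_j))_j$ for $g$ with $d(p_j,q_j)\to\gamma$, and numbers $\beta_j\to0$ with $(p_j,q_j)\in W(g,\tau\beta_j)$. Put $u_j=u_{p_j,q_j}$ and $g_j=g+\tau u_j$. Choose arbitrary $(x_j,y_j)\in W(g_j,\tau\beta_j)$. By \eqref{eq:perturb}, this sequence is norming for $g$ and $S(u_j,x_j,y_j)\to1$. Thus $\liminf_j(u_j(y_j)-u_j(x_j))\geq\gamma$. Since $d(p_j,q_j)\to\gamma>0$, inequality \eqref{eq:upq} forces $d(x_j,p_j)+d(y_j,q_j)\to0$. The pairs $(x_j,y_j)$ were arbitrary, so the diameter of $W(g_j,\tau\beta_j)$ tends to $0$. Therefore $g_j\in\mathcal G_k$ for large $j$, while $\|g_j-g\|=\tau$ can be made as small as we wish.
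\end{proof}

\begin{lemma}\label{lem:balls}
Let $M$ be complete and $f\notin\overline{\sna(M)}$. Then there are a norming sequence $((x_n,y_n))_n$ for $f$ and numbers $R_n>0$ such that the balls $U(x_n,R_n)$ are pairwise disjoint and $d(x_n,y_n)/R_n\to0$.
\end{lemma}

\begin{proof}
Let $L$ be the set of points $p\in M$ such that some norming sequence for $f$ converges to $(p,p)$. If $L$ is infinite, there are $p_n\in L$ and $R_n>0$ such that the balls $U(p_n,2R_n)$ are pairwise disjoint. It then suffices to pick $(x_n,y_n)\in W(f,1/n)$ with $d(x_n,p_n)<R_n$ and $d(x_n,y_n)<R_n/n$.

Assume now that $L$ is finite. Put $\rho(x)=\min\{1,d(x,L)\}$, with $\rho\equiv1$ if $L=\emptyset$.

\textbf{Claim}: For every $n$ there is $(x_n,y_n)\in W(f,1/n)$ with $d(x_n,y_n)<\rho(x_n)/n$.

Otherwise there is $\alpha\in(0,1]$ such that $d(x,y)\geq\alpha\rho(x)$ for all $(x,y)\in W(f,\alpha)$. Put $\beta=\alpha/3$, let $\tau\in(0,1]$, and take $(p,q)\in W(f,\tau\beta)$. Choose $\sigma\in(0,1]$ with $2\sigma|L|<\beta d(p,q)$. Let $J$ be the union of the intervals $(d(a,p)-\sigma,d(a,p)+\sigma)$ over $a\in L$, and let $u(x)$ be the Lebesgue measure of $[0,d(x,p)]\setminus J$. Then $\|u\|\leq1$, $S(u,p,q)>1-\beta$, and $u$ is constant on $U(a,\sigma)$ for each $a\in L$.

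Let $(x,y)\in W(f+\tau u,\tau\beta)$. By \eqref{eq:perturb}, $(x,y)\in W(f,\alpha)$ and $u(x)\neq u(y)$. If $\rho(x)\geq\sigma/2$, then $d(x,y)\geq\alpha\sigma/2$. If not, then $d(x,a)<\sigma/2$ for some $a\in L$. In that case $y\notin U(a,\sigma)$, and so $d(x,y)>\sigma/2$. Hence $f+\tau u$ is non-local, and it lies in $\overline{\sna(M)}$ by Lemma \ref{lem:nonlocal}. As $\tau$ was arbitrary, $f\in\overline{\sna(M)}$. This contradiction proves the Claim.

By completeness, we may pass to a subsequence along which $(x_n)_n$ either consists of points at mutual distances at least $2R$, for some $R>0$, or converges to a point $p$. In the first case, take $R_n=R$. In the second case $p\in L$, so $0<\rho(x_n)\leq d(x_n,p)$. Pass to a further subsequence with $d(x_{n+1},p)\leq d(x_n,p)/3$, and take $R_n=d(x_n,p)/2$. The distance to $p$ on $U(x_n,R_n)$ takes values in $(R_n,3R_n)$, and these intervals are pairwise disjoint. In both cases $d(x_n,y_n)/R_n\to0$.
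\end{proof}

Until Theorem \ref{thm:dichotomy} is proved, we fix $M$, $f$ and $\Delta$ as in its statement. Note that $0<\Delta\leq1$, and set $\eps=\Delta/150$. Lemma \ref{lem:balls} gives pairwise disjoint balls $U_n=U(x_n,R_n)$ and points $y_n$ such that, after discarding finitely many terms,
\[
S(f,x_n,y_n)>1-\eps\qquad\text{and}\qquad d(x_n,y_n)\leq e^{-1/\eps}R_n\qquad\text{for all }n.
\]
Cut-off functions were used on curves in \cite[Lemma 3.2]{Chiclana22} and \cite[Theorem 2.9]{CJLR}. We use the classical logarithmic ones. Put $\phi_n(x_n)=1$ and
\[
\phi_n(x)=\min\Big\{1,\ \eps\Big(\log\frac{R_n}{d(x,x_n)}\Big)^+\Big\}\quad(x\neq x_n),\qquad s_n(x,y)=\min\{\phi_n(x),\phi_n(y)\}.
\]
The support of $\phi_n$ is $U_n$, and $\phi_n(y_n)=1$. For each pair $(x,y)$, at most one of the numbers $s_n(x,y)$ is non-zero. Given $v\in\lip(M)$ and $F:[0,1]\to\R$ with $F(0)=0$, we write
\[
[F,v]_n=(F\circ\phi_n)\cdot(v-v(x_n)).
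\]
This function is supported in $U_n$.

\begin{lemma}\label{lem:cutoff}
Let $F,F_1,F_2,\ldots:[0,1]\to\R$ be $K$-Lipschitz functions vanishing at $0$, and let $v\in\lip(M)$. For all $(x,y)\in\widetilde M$ and $n\in\N$,
\begin{align}
\big|S([F,v]_n,x,y)-F(s_n(x,y))\,S(v,x,y)\big|&\leq K\eps\|v\|,\label{eq:one}\\
\Big|S\Big(\sum_m[F_m,f]_m,x,y\Big)-\sum_mF_m(s_m(x,y))\,S(f,x,y)\Big|&\leq2K\eps.\label{eq:many}
\end{align}
\end{lemma}

\begin{proof}
By symmetry, we may assume that $a:=d(x,x_n)\leq b:=d(y,x_n)$. Then $s_n(x,y)=\phi_n(y)$, and
\[
[F,v]_n(y)-[F,v]_n(x)=F(\phi_n(y))\big(v(y)-v(x)\big)+\big(F(\phi_n(y))-F(\phi_n(x))\big)\big(v(x)-v(x_n)\big).
\]
The last term vanishes if $a=0$. Otherwise its modulus is at most
\[
K\eps\log(b/a)\cdot a\|v\|\leq K\eps(b-a)\|v\|\leq K\eps\|v\|\,d(x,y).
\]
This proves \eqref{eq:one}. In \eqref{eq:many}, only the indices $m$ for which $U_m$ meets $\{x,y\}$ contribute, and there are at most two of them.
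\end{proof}

Put $w_n=\phi_n\cdot(f-f(x_n))$, and $w^{(b)}=\sum_nb_nw_n$ for $b\in\ell_\infty$. The next lemma is the key step. It converts a strongly norm-attaining function close to $tf+w^{(b)}$ into one close to $f$, by a correction which does not affect the steepest pairs.

\begin{lemma}\label{lem:transfer}
Let $t\in[-1,1]$ and $b\in\ell_\infty$ satisfy $\sup_n|t+b_n|=1$. Then $\|tf+w^{(b)}\|\geq1-\eps$ and
\[
\dist\big(tf+w^{(b)},\sna(M)\big)\geq\min\Big\{\frac\Delta3,\frac{1-|t|}2\Big\}-6\eps.
\]
\end{lemma}

\begin{proof}
Write $g=tf+w^{(b)}$. Since $S(g,x_n,y_n)=(t+b_n)S(f,x_n,y_n)$, we have $\|g\|\geq1-\eps$. Put $\Lambda(x,y)=t+\sum_nb_ns_n(x,y)$. This is a convex combination of $t$ and one of the numbers $t+b_n$, so $|\Lambda|\leq1$. As $|b_n|\leq2$, inequality \eqref{eq:many} gives
\begin{equation}\label{eq:g}
|S(g,x,y)-\Lambda(x,y)S(f,x,y)|\leq4\eps\qquad\text{for all }(x,y)\in\widetilde M.
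\end{equation}

Let $h\in\sna(M)$ attain its norm at $(p,q)$, and put $\eta=\|h-g\|$ and $\theta=1-2\eta-9\eps$. If $\theta\leq|t|$, then $\eta\geq(1-|t|)/2-6\eps$, as required. So assume that $\theta>|t|$. We have $|S(h,p,q)|=\|h\|\geq1-\eps-\eta$, and then \eqref{eq:g} yields $|\Lambda(p,q)|\geq1-2\eta-5\eps>\theta$. Replacing $(t,b,h)$ by $(-t,-b,-h)$ if necessary, we may assume that $\Lambda(p,q)>\theta$.

The functions $F_n(s)=\min\{t+b_ns,\theta\}-t$ are $2$-Lipschitz and vanish at $0$. Define
\[
k=(\theta-t)f-\sum_n[F_n,f]_n.
\]
Since at most one $s_n(x,y)$ is non-zero, $\sum_nF_n(s_n(x,y))=\min\{\Lambda(x,y),\theta\}-t$. Combining \eqref{eq:many} with \eqref{eq:g}, we get
\begin{equation}\label{eq:gk}
\big|S(g+k,x,y)-\max\{\Lambda(x,y),\theta\}\,S(f,x,y)\big|\leq8\eps\qquad\text{for all }(x,y)\in\widetilde M.
\end{equation}
We now estimate the slopes of $h+k$.
\begin{itemize}
\itemsep0.25em
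\item Suppose that $\Lambda(x,y)\geq\theta$. Then $b_ns_n(x,y)\geq\theta-t>0$ for some $n$. Hence $b_n>0$, both points lie in $U_n$, and $F_n(\phi_n(x))=F_n(\phi_n(y))=\theta-t$. It follows that $k(x)=k(y)=(\theta-t)f(x_n)$, so $S(h+k,x,y)=S(h,x,y)$.
\item Suppose that $\Lambda(x,y)<\theta$. By \eqref{eq:gk},
\[
|S(h+k,x,y)|\leq\eta+\theta+8\eps=1-\eps-\eta\leq\|h\|.
\]
\end{itemize}
The pair $(p,q)$ is of the first kind, so $h+k$ has norm $\|h\|$ and strongly attains it at $(p,q)$. Using \eqref{eq:gk} once more,
\[
\Delta\leq\|h+k-f\|\leq\eta+8\eps+(1-\theta)=3\eta+17\eps.
\]
Therefore $\eta\geq\Delta/3-6\eps$.
\end{proof}

A small perturbation makes the system $\{w_n\}_n$ exactly isometric and norm-attaining.

\begin{lemma}\label{lem:system}
There are Lipschitz functions $g_n$, supported in $U_n$, and norm-one elements $\mu_n\in\fm$ such that, for every $\lambda\in\ell_\infty$, the function $g^{(\lambda)}=\sum_n\lambda_ng_n$ satisfies
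\[
\|g^{(\lambda)}\|=\|\lambda\|_\infty,\qquad\langle g^{(\lambda)},\mu_n\rangle=\lambda_n\ \ (n\in\N),\qquad\|g^{(\lambda)}-w^{(\lambda)}\|\leq6\eps\|\lambda\|_\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:one} and the choice of $(x_n,y_n)$, we have $1-\eps\leq\|w_n\|\leq1+\eps$. The Bishop--Phelps theorem provides $v_n\in\lip(M)$ and $\mu_n\in\fm$ with
\[
\|v_n\|=\|\mu_n\|=\langle v_n,\mu_n\rangle=1\qquad\text{and}\qquad\|v_n-w_n\|\leq2\eps.
\]
Let $G(s)=\min\{2s,1\}$ and $g_n=w_n+[G,v_n-w_n]_n$. By \eqref{eq:one}, $\|g_n-w_n\|\leq(1+2\eps)2\eps\leq3\eps$. Any pair of points meets at most two of the balls $U_n$, so the last assertion follows.

If $s_n(x,y)\geq1/2$, then $S(g_n-v_n,x,y)=0$. If $s_n(x,y)<1/2$, then $|S(w_n,x,y)|\leq\frac12+\eps$ by \eqref{eq:one}. In this case $|S(v_n,x,y)|\leq\frac12+3\eps$ and $|S(g_n-v_n,x,y)|\leq5\eps$. Since $8\eps<1/2$, we conclude that $\|v_n\pm(g_n-v_n)\|\leq1$. Evaluating at $\mu_n$ gives $\langle g_n-v_n,\mu_n\rangle=0$. Thus $\|g_n\|=\langle g_n,\mu_n\rangle=1$.

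If $x\in U_n$ and $y\in U_m$ with $n\neq m$, then $s_n(x,y)=s_m(x,y)=0$. So $|S(g_n,x,y)|$ and $|S(g_m,x,y)|$ are at most $4\eps$, and $|S(g^{(\lambda)},x,y)|\leq8\eps\|\lambda\|_\infty$. Any other pair meets at most one ball. Hence $\|g^{(\lambda)}\|\leq\|\lambda\|_\infty$. Lemma \ref{lem:l1} now gives $\sum_m|\langle g_m,\mu_n\rangle|\leq1$, so $\langle g_m,\mu_n\rangle=0$ for $m\neq n$ and $\langle g^{(\lambda)},\mu_n\rangle=\lambda_n$. In particular, $\|g^{(\lambda)}\|=\|\lambda\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The set $\sna(M)$ is invariant under scalar multiplication. So Lemma \ref{lem:transfer}, with $t=0$, and Lemma \ref{lem:system} give
\begin{equation}\label{eq:dist}
\dist(g^{(\lambda)},\sna(M))\geq\Big(\frac\Delta3-12\eps\Big)\|\lambda\|_\infty\geq\frac\Delta4\|g^{(\lambda)}\|\qquad\text{for all }\lambda\in\ell_\infty.
\end{equation}

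(a): Let $\pi:\N\times\N\to\N$ be a bijection, and put
\[
Ta=\sum_{j,n}(1-2^{-n})a_j\,g_{\pi(j,n)},\qquad a\in\ell_\infty.
\]
By Lemma \ref{lem:system}, $T$ is a linear isometry. If $a\neq0$, then $Ta\notin\na(\fm)$ by Lemma \ref{lem:l1}, and \eqref{eq:dist} applies to $Ta$.

(b): If $\lambda\in c_0$, choose $n$ with $|\lambda_n|=\|\lambda\|_\infty$. Then $g^{(\lambda)}$ attains its norm at $\pm\mu_n$. By \eqref{eq:dist}, the space $\{g^{(\lambda)}:\lambda\in c_0\}$ has the required properties.

(c): Let $Z=\{b\in\ell_\infty:b_{2n}=-b_{2n-1}\text{ for all }n\}$ and $X=\{tf+w^{(b)}:t\in\R,\ b\in Z\}$. Then $f\in X$. For $b\in Z$ we have $\sup_n|t+b_n|=|t|+\|b\|_\infty$. By Lemma \ref{lem:transfer} and \eqref{eq:many},
\[
(1-\eps)(|t|+\|b\|_\infty)\leq\|tf+w^{(b)}\|\leq|t|+(1+2\eps)\|b\|_\infty.
\]
Thus $X$ is isomorphic to $\R\oplus Z$, and hence to $\ell_\infty$. Let $g=tf+w^{(b)}\in X$ with $|t|+\|b\|_\infty=1$. If $\|b\|_\infty\geq\Delta/4$, then Lemma \ref{lem:transfer} gives $\dist(g,\sna(M))\geq\Delta/8-6\eps>0$. Otherwise $|t|>3/4$, and
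\[
\dist(g,\sna(M))\geq|t|\Delta-\|w^{(b)}\|\geq\tfrac34\Delta-\tfrac14(1+2\eps)\Delta>0.\qedhere
\]
\end{proof}

We close the section with two limitations of Theorem \ref{thm:dichotomy}.

\begin{remark}
Completeness cannot be dropped. Let $M=\{0\}\cup\{1+1/n:n\in\N\}\subseteq\R$. For $f\in\lip(M)$, let $a_0=\lim_nf(1+1/n)$, and for $n\geq1$ let $a_n=S\big(f,1+\frac1{n+1},1+\frac1n\big)$. This identifies $\lip(M)$ isometrically with $\ell_\infty(\N\cup\{0\})$. Every slope $S(f,x,y)$ with $x<y$ is a finite or infinite convex combination of the $a_n$ which gives positive weight to some $n\geq1$. Hence $f\in\sna(M)$ exactly when $|a_n|=\|a\|_\infty$ for some $n\geq1$, and
\[
\overline{\sna(M)}=\Big\{a:|a_0|\leq\sup_{n\geq1}|a_n|\Big\}.
\]
This is a proper subset containing the hyperplane $\{a:a_0=0\}$. So its complement is non-empty but, together with zero, contains no two-dimensional subspace.
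\end{remark}

\begin{remark}
In contrast with Theorem \ref{thm:main}, the space $\ell_\infty$ cannot in general be replaced by $\ell_\infty(\dens(M))$. Let $M=[0,1]\cup D$, where $|D|=2^{\aleph_0}$, $d(x,y)=x+1$ for $x\in[0,1]$ and $y\in D$, and distinct points of $D$ are at distance $2$. This is a closed subset of an $\R$-tree and has positive length, so $\sna(M)$ is not dense \cite[Theorem 2.3]{CCGMR19}. The functions vanishing on $[0,1]$ form a copy of $\ell_\infty(D)$. Those which attain their supremum norm on $D$ belong to $\sna(M)$, so the whole copy lies in $\overline{\sna(M)}$. Thus restriction to $[0,1]$ is injective on any subspace meeting $\overline{\sna(M)}$ only at $0$. Such a subspace has cardinality at most $2^{\aleph_0}$, which is less than that of $\ell_\infty(\dens(M))$.
\end{remark}

\section{Linear span of strongly norm-attaining Lipschitz functions}\label{sec:span}

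In this last section we answer \ref{q3}. The first case of the proof below uses the two-point perturbation from Claim A in the proof of \cite[Theorem 3.3]{CJLR}.

\begin{theorem}\label{thm:three}
For every infinite metric space $M$,
\[
\lip(M)=\sna(M)+\sna(M)+\sna(M).
\]
\end{theorem}

\begin{proof}
Let $f\in\lip(M)$, and put $R(x)=d(x,M\setminus\{x\})$ for $x\in M$. We consider three cases, which cover all possibilities.

\underline{Case 1}: $d(p,q)<R(p)+R(q)$ for some $(p,q)\in\widetilde M$. Let $u(q)=R(q)$, $u(p)=-R(p)$, and $u=0$ elsewhere. Then $S(u,p,q)>1$, while $|S(u,x,y)|\leq1$ whenever $\{x,y\}\neq\{p,q\}$. For large $C$, both $f+Cu$ and $-Cu$ strongly attain their norm at $(p,q)$. So $f=(f+Cu)+(-Cu)+0$ is a decomposition as required.

In the other two cases we will choose functions $u_1,u_2$, a splitting $f=f_1+f_2$ and a constant $C>0$. We then write $f=g_1+g_2+g_3$, where
\begin{equation}\label{eq:three}
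g_1=C\big(u_1-\tfrac12u_2\big)+f_1,\qquad g_2=C\big(u_2-\tfrac12u_1\big)+f_2,\qquad g_3=-\tfrac C2(u_1+u_2).
\end{equation}

\underline{Case 2}: $d(x_1,x_2)>10(R(x_1)+R(x_2))$ for some $x_1,x_2\in M$. Choose $y_i\neq x_i$ such that the numbers $r_i=d(x_i,y_i)$ satisfy $d(x_1,x_2)>10(r_1+r_2)$. Put $u_i=(r_i-d(x_i,\cdot))^+$ and $B_i=B(x_i,5r_i)$. Then $\|u_i\|=|S(u_i,x_i,y_i)|=1$, and
\[
|S(u_i,x,y)|\leq\tfrac14\qquad\text{unless }x,y\in B_i.
\]
The sets $B_1$ and $B_2$ are bounded and at positive distance from each other. By McShane's extension theorem, there is a Lipschitz function $f_1$ on $M$ equal to $0$ on $B_1$ and to $f$ on $B_2$. Then $f_2=f-f_1$ vanishes on $B_2$. Take $C>4\max\{\|f_1\|,\|f_2\|\}$.

On $B_1$ we have $g_1=Cu_1$. For a pair not contained in $B_1$, we have $|S(g_1,x,y)|\leq C/4+C/2+\|f_1\|\leq C$. Hence $g_1$ strongly attains its norm $C$ at $(x_1,y_1)$. In the same way, $g_2\in\sna(M)$. Finally, $u_1+u_2$ agrees with $u_i$ on $B_i$, and its slopes have modulus at most $1/2$ on pairs contained in neither ball. So $g_3\in\sna(M)$.

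\underline{Case 3}: $R(x)+R(y)\leq d(x,y)\leq10(R(x)+R(y))$ for all $(x,y)\in\widetilde M$. Given $x\in M$, choose $z_n\neq x$ with $d(x,z_n)\to R(x)$. By the left inequality, $R(z_n)\to0$. By the right inequality, all sequences along which $R$ tends to $0$ converge to one and the same point $a$ of the completion of $M$. Hence $R(x)=d(x,a)$ for every $x\in M$. The left inequality and the triangle inequality now give
\[
d(x,y)=d(x,a)+d(y,a)\qquad\text{for all }(x,y)\in\widetilde M.
\]

Extend Lipschitz functions continuously to $a$, and assign to $g\in\lip(M)$ the coordinates $c_x=(g(x)-g(a))/d(x,a)$, $x\in M\setminus\{a\}$. By the last identity, this identifies $\lip(M)$ isometrically with $\ell_\infty(M\setminus\{a\})$, and $g\in\sna(M)$ whenever $c_y=-c_x=\|g\|$ for some $x\neq y$.

Pick four distinct points $x_1,y_1,x_2,y_2\in M\setminus\{a\}$, and let $u_i=e_{y_i}-e_{x_i}$, where the $e_x$ are the unit vectors. Let $f_1$ be obtained from $f$ by replacing the coordinates at $x_1$ and $y_1$ by zero, and let $f_2=f-f_1$. Take $C>2\|f\|$. For $i=1,2$, the function $g_i$ in \eqref{eq:three} has coordinates $C$ at $y_i$ and $-C$ at $x_i$, and all its other coordinates have modulus at most $C/2+\|f\|\leq C$. Thus $g_1,g_2\in\sna(M)$. The same criterion shows that $g_3\in\sna(M)$.
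\end{proof}

Together with Theorem \ref{thm:main}, this yields the following.

\begin{corollary}
If $M$ is an infinite metric space, then no proper linear subspace of $\lip(M)$ contains $\sna(M)$. In particular, $\na(\fm)$ is not a linear space, and $\overline{\sna(M)}$ is a linear space only if it equals $\lip(M)$.
\end{corollary}

\begin{remark}
Three summands are needed already for $M=[0,1]$. Take a measurable set $A\subseteq[0,1]$ such that both $A$ and its complement meet every interval in positive measure. Let $f\in\lip(M)$ satisfy $f'=1$ a.e.\ on $A$ and $f'=-1$ a.e.\ off $A$. Suppose that $f=g+h$ with $g,h\in\sna(M)$ and, say, $\|g\|\geq\|h\|$. On the interval between two points at which $g$ attains its norm, $g'$ is a.e.\ equal to a constant of modulus $\|g\|$. Then $|h'|=|f'-g'|=\|g\|+1$ on a set of positive measure, which contradicts $\|h\|\leq\|g\|$.
\end{remark}

\end{document}
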